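\documentclass{article}

\def\F{{\bf F}}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\PP{{\bf P}}
\def\L{{\rm L}}
\def\PGL{{\rm PGL}}
\def\head#1{\medskip\noindent{\sc #1.-}}
\def\step#1{\medskip\noindent{\bf #1.}}

\begin{document}

\begin{center}
{\large\bf A short proof of Mestre's theorem on correspondences compatible with the Fano plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Mestre [1] attached to seven indeterminates a correspondence on $\PP^1\times\PP^1$ that reproduces the incidences of the projective plane over $\F_2$. He used it to solve the Beckmann-Black problem and Noether's problem for $G=\L_3(2)=\PGL_3(\F_2)$. We give a short proof of his theorem, in which point-line duality takes the place of computation, and then recover the two applications.

Throughout, $A=\PP^2(\F_2)$ and $B$ is its set of lines.

\head{Definition} {\it Let $\Gamma\subset\PP^1\times\PP^1$ be a $3$--$3$ correspondence, that is, a curve $F(X,Y)=0$ of bidegree $(3,3)$. A {\rm configuration} of $\Gamma$ consists of seven distinct points $(\xi_a)_{a\in A}$ and seven distinct points $(\eta_b)_{b\in B}$ of $\PP^1$ such that
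$$(\xi_a,\eta_b)\in\Gamma\iff a\in b.$$
We call $\Gamma$ {\rm compatible} (with the incidences of $A$) if a generic point of $\PP^1$ occurs among the $\xi_a$ of some configuration.}

\head{Example} Identify $A$ and $B$ with $\Z/7\Z$, the line $b$ being $b+\{1,2,4\}$, and let $\zeta$ be a primitive seventh root of unity. The factor $(X-\zeta Y)(X-\zeta^2Y)(X-\zeta^4Y)$ of $X^7-Y^7$ is compatible: take $\xi_a=\zeta^a\xi$ and $\eta_b=\zeta^b\xi$.

\medskip
The main theorem of [1] is the case $k=\Q$ of the following statement.

\head{Theorem 1} {\it Let $k$ be a field, $(x_a)_{a\in A}$ indeterminates, and $K=k((x_a)_{a\in A})$ their field of rational functions. There are distinct elements $(y_b)_{b\in B}$ of $K$ and a $3$--$3$ correspondence $\Gamma$ over $K$ having $(x_a),(y_b)$ as a configuration. This property determines $(y_b)$ up to a homography, and determines $\Gamma$ once $(y_b)$ is chosen. Moreover, $\Gamma$ is compatible.}

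\medskip
The difficulty is the existence of $\Gamma$, which has $15$ parameters and must pass through $21$ points. In [1] this becomes a system of twelve linear equations in seven unknowns, whose solution is found by computation and expressed through fourteen cubic semi-invariants. Uniqueness is obtained there from an iterated resultant.

Here we put weights on the $21$ incident pairs $(a,b)$ which have the same expression in the $x_a$ as in the $y_b$. A product of three weights, read in these two ways, yields $\Gamma$; this is identity (4) below. No system is solved, and no determinant or resultant is evaluated. The proof occupies Sections 2 and 3, and also gives the following specialized form.

\head{Theorem 1'} {\it There is a nonzero $S\in\Z[A_0,\ldots,A_6]$ with the following property. Let $k$ have characteristic $0$ and let $P=X^7+a_6X^6+\cdots+a_0\in k[X]$ satisfy $S(a_0,\ldots,a_6)\ne0$. Suppose that its roots $(x_a)_{a\in A}$ are labelled so that the Galois group acts through $G$. Then Theorem 1 holds over the splitting field $K$ of $P$, and the $y_b$ can be chosen so that $\Gamma$ is defined over $k$.}

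\medskip
The two applications, also due to Mestre, are as follows.

\begin{center}
I. {\sc The Beckmann-Black problem}
\end{center}

This asks whether a given Galois extension of $k$ is a specialization of a regular Galois extension of $k(T)$ with the same group. We take $k$ of characteristic $0$.

\head{Theorem 2} {\it With $K$ as in Theorem 1, put $P=\prod_a(X-x_a)$. There is $Q\in K^G[X]$ of degree $6$ such that $P-TQ$ has Galois group $G$ over $K(T)$. The covering $P/Q$ has six branch points, each of type $2^2$.}

\head{Theorem 2'} {\it There is a nonzero $S_1\in\Z[A_0,\ldots,A_6]$ with the following property. If $P=X^7+a_6X^6+\cdots+a_0\in k[X]$ has Galois group contained in $G$ and $S_1(a_0,\ldots,a_6)\neq0$, then for some $Q\in k[X]$ of degree $\le6$ the splitting field of $P-TQ$ over $k(T)$ is regular over $k$ and has group $G$.}

\medskip
An explicit family of coverings with this group and ramification was found earlier by Malle [2].

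\begin{center}
II. {\sc Noether's problem}
\end{center}

\head{Theorem 3} {\it For indeterminates $(x_a)_{a\in A}$, the field $\Q((x_a)_{a\in A})^G$ is purely transcendental of degree $7$ over $\Q$.}

\head{Remarks} 1) We keep several ideas from [1]: the definition of the $y_b$ by linear relations among seven quartics, the complementary correspondence $H$, identity (5), and the reduction of Theorem 3 to the invariants of $S_4$. No result of [1] is assumed. What we add is identity (4) with its proof, and arguments that avoid the explicit formulas and numerical examples of [1]. Our uniqueness argument is the classical one by which a twisted cubic is recovered from the quadrics containing it.

2) Theorem 1 has a classical antecedent, not cited in [1]. White [3] showed that if seven points of a twisted cubic are indexed by $A$, the seven planes given by the lines of $A$ osculate a second twisted cubic (see [4, Theorem 6.1]). This is the existence of $\Gamma$ in geometric form. Compatibility is White's porism [5], of which Coble [6] gave a proof; see also [7]. We quote [3] through [4], and [5], [6] from memory, and have not been able to compare the proofs in these notes of White and Coble with ours.

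\section{The projective plane $A$}

Let $K$ be an infinite field and $x=(x_a)_{a\in A}$ a family of distinct elements of $K$. Put
$$P=\prod_{a\in A}(X-x_a),\qquad r_b=\prod_{a\in b}(X-x_a)\quad(b\in B).$$

Fix a point $a$. For $p\ne a$, let $\bar p$ be the third point of the line $ap$. A line missing $a$ contains one point from each of the three pairs $\{p,\bar p\}$. Two such lines have exactly one point in common, so their choices differ in exactly two pairs. Hence
\begin{equation}
\delta_a=\prod_{p\in b}(x_{\bar p}-x_p)\quad\mbox{is the same for all lines $b$ missing $a$.}
\end{equation}

We call $x$ {\it general} if

\smallskip
(i) the $r_b$ span the polynomials of degree $\le3$, and

(ii) any five of the seven quartics $P/r_b$ are linearly independent.

\smallskip\noindent
A {\it relation} is a vector $c\in K^B$ such that $\sum_b c_b/r_b=0$. Taking the residue at $x_a$, we see that every relation satisfies
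\begin{equation}
\sum_{b\ni a}\frac{c_b}{r_b'(x_a)}=0\qquad(a\in A).
\end{equation}
Condition (ii) says that a nonzero relation has at most one zero coordinate.

\head{Lemma} {\it A family of indeterminates is general.}

\medskip
(i) For the three lines through a point $a$, the monic quadratics $r_b/(X-x_a)$ have six algebraically independent coefficients, so they are linearly independent. Any other line gives a cubic that does not vanish at $x_a$.

(ii) Suppose that a nonzero relation $c$ vanishes on two lines, which meet at $a$. By (2) it vanishes on the third line through $a$. Choose three lines $b_1,b_2,b_3$ missing $a$, with $c_{b_1}\neq0$, and put $p_{ij}=b_i\cap b_j$. The third line through $p_{ij}$ contains $a$. So the three points $p_{ij}$ are distinct, and (2) shows that the $c_{b_i}$ are nonzero, with
$$c_{b_i}/c_{b_j}=-r_{b_i}'(x_{p_{ij}})/r_{b_j}'(x_{p_{ij}}).$$
Let $q$ be the point of $b_1$ lying on neither $b_2$ nor $b_3$. As functions of $x_q$, the ratios $c_{b_1}/c_{b_2}$ and $c_{b_1}/c_{b_3}$ are linear with different zeros, while $c_{b_2}/c_{b_3}$ is constant. This is a contradiction.

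\section{Proof of Theorem 1}

By the Lemma, it suffices to prove the following.

\head{Theorem 1''} {\it Let $x$ be a general family in an infinite field $K$.

a) There are distinct $y_b\in K$ and polynomials $F,H\in K[X,Y]$, of bidegrees $(3,3)$ and $(4,4)$, such that
$$F(x_a,y_b)=0\iff a\in b,\qquad H(x_a,y_b)=0\iff a\notin b.$$

b) The correspondence $\Gamma$ with equation $F=0$ is compatible.

c) Let $\Gamma^*$ be a $3$--$3$ correspondence, over any extension of $K$, with a configuration $(x_a),(y_b^*)$. Then a homography of $Y$ carries each $y_b^*$ to $y_b$, and $\Gamma^*$ to $\Gamma$.}

\step{The weights} The seven quartics $P/r_b$ lie in a space of dimension $5$. By (ii), the relations therefore form a plane, on which the seven coordinates are nonzero and pairwise non-proportional. Choose a basis $c,\tilde c$ of this plane with all $c_b\neq0$. The elements $y_b=\tilde c_b/c_b$ are then distinct. Put
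$$U=\prod_{b\in B}(Y-y_b),\qquad \rho_a=\prod_{b\ni a}(Y-y_b),$$
and give each incident pair $(a,b)$ the nonzero weight $m_{ab}=c_b/r_b'(x_a)$. Applied to $c$ and $\tilde c$, equation (2) reads
$$\sum_{b\ni a}m_{ab}=\sum_{b\ni a}m_{ab}\,y_b=0.$$
For fixed $a$, the solutions of these two equations in three unknowns are the multiples of $(1/\rho_a'(y_b))_{b\ni a}$. So there are $d_a\ne0$ such that
\begin{equation}
m_{ab}=\frac{c_b}{r_b'(x_a)}=\frac{d_a}{\rho_a'(y_b)}\qquad(a\in b).
\end{equation}
In (3), points and lines play symmetric roles.

\step{The product of three weights} For $a\notin b$, there are three incident pairs $(p,\ell)$ with $p$ on $b$ and $\ell$ through $a$. Let $w_{ab}$ be the product of their weights. This definition is self-dual. For each of these pairs $\ell=\{a,p,\bar p\}$, so
$$m_{p\ell}=\frac{c_\ell}{(x_a-x_p)(x_{\bar p}-x_p)}.$$
Multiplying and using (1), we get
$$w_{ab}\,r_b(x_a)=\frac1{\delta_a}\prod_{\ell\ni a}c_\ell .$$
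Thus $w_{ab}\,r_b(x_a)$ is a nonzero element $\mu_a$ depending only on $a$. By the same argument in the dual plane, using the second expression in (3), $w_{ab}\,\rho_a(y_b)$ is a nonzero element $\lambda_b$ depending only on $b$. Eliminating $w_{ab}$ gives
\begin{equation}
\lambda_b\,r_b(x_a)=\mu_a\,\rho_a(y_b).
\end{equation}
This also holds for $a\in b$, where both sides vanish.

\step{Proof of a)} Let $F$ be the polynomial of degree $\le6$ in each variable that takes the value (4) at each of the $49$ points $(x_a,y_b)$. Then
$$F(X,y_b)=\lambda_b\,r_b(X),\qquad F(x_a,Y)=\mu_a\,\rho_a(Y).$$
For $i>3$, the coefficient of $X^i$ in $F$ vanishes at the seven $y_b$, so it is zero. The same holds with the variables exchanged. Hence $F$ has bidegree $(3,3)$, and it has the required zeros.

Likewise, let $H$ interpolate the values $P'(x_a)U'(y_b)m_{ab}$ for $a\in b$ and $0$ for $a\notin b$. By (3),
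$$H(X,y_b)=c_b\,U'(y_b)\,P/r_b,\qquad H(x_a,Y)=d_a\,P'(x_a)\,U/\rho_a,$$
so $H$ has bidegree $(4,4)$.

\step{Proof of b)} The product $FH$ has bidegree $(7,7)$ and vanishes at all $49$ points. Its remainder modulo $P(X)$ therefore vanishes identically on each line $Y=y_b$, and is divisible by $U(Y)$. Comparing degrees, we obtain
\begin{equation}
FH=P(X)V(Y)-Q(X)U(Y),\qquad\deg Q\le6,\quad\deg V\le 7.
\end{equation}
Since $F(x_a,Y)H(x_a,Y)\ne0$, we have $Q(x_a)\ne0$ for all $a$.

The simple roots $x_a$ of $P$ and $y_b$ of $U$ lift to roots $\xi_a$ of $P-TQ$ and $\eta_b$ of $U-TV$ in the power series ring $K[[T]]$. By (5), $F(\xi_a,\eta_b)H(\xi_a,\eta_b)=0$. By a), the second factor is a unit if $a\in b$, and the first is a unit if $a\notin b$. So $(\xi_a),(\eta_b)$ is a configuration of $\Gamma$. Finally $P(\xi_a)/Q(\xi_a)=T$, so $\xi_a$ is transcendental over $K$; that is, it is a generic point of $\PP^1$.

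\step{Proof of c)} We may assume the $y_b^*$ finite. Write $F=\sum_{i=0}^3f_i(X)Y^i$. By (i), the $f_i$ form a basis of the polynomials of degree $\le3$. So $\Gamma^*$ has an equation $F^*=\sum_{i=0}^3f_i(X)g_i(Y)$ with $\deg g_i\le3$. Both $F^*(X,y_b^*)$ and $F(X,y_b)$ are nonzero multiples of $r_b$, whence
$$(g_0:g_1:g_2:g_3)(y_b^*)=(1:y_b:y_b^2:y_b^3).$$
The polynomials $g_0g_2-g_1^2$ and $g_0g_3-g_1g_2$ have degree $\le6$ and seven roots, so they vanish. Thus $g_i=g_0h^i$, where $h=g_1/g_0$ sends $y_b^*$ to $y_b$. The nonconstant function $h^3=g_3/g_0$ has degree $\le3$. Hence $h$ is a homography, and $g_0$ is the cube of its denominator up to a constant. Since $F^*=g_0(Y)F(X,h(Y))$, this proves c). If $y_b^*=y_b$ for all $b$, then $h$ is the identity and $\Gamma^*=\Gamma$.

\medskip
Theorem 1 is proved.

\step{Proof of Theorem 1'} By the Lemma, there is a nonzero $\Delta\in\Z[(x_a)]$, a product of differences and minors, whose non-vanishing makes a family general. Let $S$ be $\prod_{\sigma\in S_7}\sigma(\Delta)$, written in terms of the coefficients of $P$. Then Theorem 1'' applies to the roots of $P$.

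The group ${\rm Gal}(K/k)$ acts semilinearly on the plane of relations, by $(\sigma c)_{\sigma b}=\sigma(c_b)$. By Hilbert's Theorem 90 this plane has a basis $c,\tilde c$ of fixed vectors, and since $k$ is infinite we can take all $c_b\ne0$. The construction involves no further choice. So $\sigma(y_b)=y_{\sigma b}$, and $F,H,U,V,Q$ have coefficients in $k$.

\section{Proof of Theorems 2 and 2'}

From now on the characteristic is $0$. For a general family $x$, write $\Gamma(x)$ for its correspondence, taken up to homographies of $Y$. By Theorem 1'' c), $\Gamma(x)$ is well defined and is unchanged when $x$ is relabelled by an element of $G$. For the same reason, its formation commutes with field automorphisms and with homographies of $X$. Conditions (i) and (ii), read as conditions on binary forms, are invariant under homographies. So we may also allow families containing $\infty$.

\head{Proposition 1} {\it The correspondence $\Gamma(x)$ determines the pencil of binary forms of degree $7$ spanned by $P$ and $Q$.}

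\medskip
Fix $o\in A$. Start from the generic point $\xi_o$, take its three partners under $\Gamma$, and then take all of their partners. Since any two points of $A$ lie on a line, the result is the set of roots of $P-TQ$, where $T=(P/Q)(\xi_o)$. The coefficients of this monic polynomial generate $K(T)$ over $K$. So $\Gamma(x)$ determines the subfield $K(P/Q)$ of $K(X)$, and hence $P/Q$ up to a homography of the target. As $P$ and $Q$ are coprime, this determines the pencil.

\head{Proposition 2} {\it Let the $x_a$ be indeterminates over $k$, and let $o\in A$. There is a general family $z$ with $z_o=\infty$ and $\Gamma(z)=\Gamma(x)$. The polynomial $Q$ has degree $6$, and its roots are the $z_a$ with $a\ne o$.}

\medskip
The family $\xi=(\xi_a)$ is general, since it reduces to $x$ modulo $T$. By Theorem 1'' c), $\Gamma(\xi)=\Gamma(x)$. Put $g(X)=1/(X-\xi_o)$. Then $\Gamma(g(\xi))=\Gamma(g(x))$ and $g(\xi_o)=\infty$. As $\xi_o$ is transcendental over $k(x)$, the $g(x_a)$ are algebraically independent over $k$. The first assertion thus holds for one family of indeterminates, hence for all. By Proposition 1, the pencil of $x$ contains the sextic $\prod_{a\ne o}(X-z_a)$, which must be proportional to $Q$.

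\step{The Galois group} Let $x$ be any general family. Suppose that $P$, $Q$ and $F$ have coefficients in a field $E$. The Galois group of $P-TQ$ over $E(T)$ preserves the triples of roots having a common partner under $\Gamma$. These triples are the lines of $A$, so the group is contained in $G$.

A nontrivial element of $G$ fixes at most three points. So each branch point of $P/Q$ contributes at least $2$ to the Riemann-Hurwitz total of $12$, and contributes exactly $2$ only if it has type $2^2$. Consequently, {\it if $P/Q$ has at least six branch points, then it has exactly six, all of type $2^2$, and its geometric monodromy group is $G$}. Indeed, that group is transitive and contains an involution, so its order is divisible by $14$, whereas the maximal subgroups of $G$ have orders $21$ and $24$.

\step{Proof of Theorem 2} The descent argument for Theorem 1', applied to $K/K^G$, gives $Q\in K^G[X]$. It has degree $6$ by Proposition 2. It remains to show that the number $n\ge 2$ of branch points is at least $6$.

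We use the following standard fact [8, \S6.3]. If $k_0\subset k_1$ are algebraically closed fields of characteristic $0$, then every finite covering of $\PP^1$ over $k_1$ with branch points in $\PP^1(k_0)$ comes from a covering over $k_0$.

After a homography of the target, the $n$ branch points and the point $T=0$ are defined over an algebraically closed field $k_0$ of transcendence degree $\le n-2$ over $k$. The covering and its fibre $\{x_a\}$ then come from $k_0$. So $k_0$ contains the cross-ratios of the $x_a$. Four of these are algebraically independent over $k$, whence $n\ge6$.

\step{Proof of Theorem 2'} Carry out the construction for indeterminates over $\Q$. By Proposition 2, $T=\infty$ is not a branch point, so the discriminant of $P-TQ$ has six distinct roots in $T$. Choose a nonzero multiple $\Delta_1\in\Z[(x_a)]$ of $\Delta$ such that, wherever $\Delta_1\ne0$, the construction specializes and the discriminant keeps six distinct roots. Let $S_1=\prod_{\sigma\in S_7}\sigma(\Delta_1)$.

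For $P$ as in Theorem 2', the proof of Theorem 1' gives $F$ and $Q$ over $k$. By Proposition 1, this $Q$ is proportional to the specialized one, so $P/Q$ has at least six branch points. The Galois group of $P-TQ$ is therefore equal to $G$ over $\bar k(T)$ and contained in $G$ over $k(T)$. This is the assertion.

\section{Noether's problem for $\L_3(2)$}

Let $K=\Q(x)$ with the $x_a$ indeterminates, and let $z$ be as in Proposition 2. Scale $Q$ to be monic, and write
$$P=R+tQ,\qquad t=-\sum_a x_a,$$
so that $R$ is monic of degree $7$ with no term in $X^6$. The polynomials $Q$ and $R$ depend only on the pencil. This is also the pencil of $z$, so their coefficients lie in $\Q(z)$. The $x_a$ are therefore algebraic over $\Q(z,t)$. It follows that $t$ and the six finite $z_a$ are algebraically independent, and that $\bar K$ is an algebraic closure of $\Q(z,t)$.

Let $G_o$ be the stabilizer of $o$, of order $24$, and put $L=\Q(z)^{G_o}$. We claim that
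$$K^G=L(t).$$
An automorphism of $\bar K$ fixing either of these fields fixes $t$, and relabels $x$ or $z$ by an element of $G$. So it preserves $\Gamma(x)=\Gamma(z)$. By Proposition 1 it fixes $Q$ and $R$, and hence $P$. It therefore permutes both the $x_a$ and the $z_a$, fixing $z_o=\infty$. It also preserves the triples having a common partner, so both permutations lie in $G$. Thus it fixes both fields, and the claim follows by Galois theory.

The rationality of $L$ is classical, and we recall the argument given in [1]. Let $\{p_1,p_2,p_3\}$ be a line missing $o$, let $\bar p_i$ be the third point of $op_i$, and put $e_i=z_{p_i}-z_{\bar p_i}$. The three equations
$$z_{p_i}+z_{\bar p_i}=\alpha+\beta e_i^2+\gamma e_i^4$$
define elements $\alpha,\beta,\gamma$ of $L$, and $\Q(z)=\Q(\alpha,\beta,\gamma,e_1,e_2,e_3)$. By the observation preceding (1), $G_o$ acts on the $e_i$ as the group of the $24$ signed permutations with an even number of sign changes. This group fixes $\sum e_i^2$, $\sum_{i<j}e_i^2e_j^2$ and $e_1e_2e_3$, and $\Q(e_1,e_2,e_3)$ has degree at most $6\cdot4=24$ over the field they generate. Hence
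$$K^G=\Q\Bigl(t,\ \alpha,\ \beta,\ \gamma,\ \sum_i e_i^2,\ \sum_{i<j}e_i^2e_j^2,\ e_1e_2e_3\Bigr).$$
Since $K^G$ has transcendence degree $7$, these seven generators are algebraically independent. This proves Theorem 3.

\bigskip

\noindent{\sc References.-}

\medskip

[1] J.-F. Mestre, Correspondances compatibles avec une relation binaire, rel\`evement d'extensions de groupe de Galois $\L_3(2)$ et probl\`eme de Noether pour $\L_3(2)$, arXiv:math/0402187 (2004).

[2] G. Malle, Multi-parameter polynomials with given Galois group, J. Symbolic Comput. 30 (2000), 717-731.

[3] H. S. White, Seven points on a twisted cubic curve, Proc. Nat. Acad. Sci. USA 1 (1915).

[4] A. Caminata and L. Schaffler, A Pascal's theorem for rational normal curves, arXiv:1903.00460.

[5] H. S. White, A variable system of sevens on two twisted cubic curves, Proc. Nat. Acad. Sci. USA 2 (1916).

[6] A. B. Coble, A proof of White's porism, Proc. Nat. Acad. Sci. USA 2 (1916).

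[7] H. S. White, Formal synthesis of two periodic correspondences, of period five and seven, respectively, Bull. Amer. Math. Soc. 44 (1938), 562-565.

[8] J.-P. Serre, Topics in Galois Theory, Jones and Bartlett, Boston, 1992.

\end{document}
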